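\documentclass[12pt,aps,amsmath,amssymb,floatfix,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\ZM}{{\mathbb Z}}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{On the Absence of Flat Bands in the Resonant Quantum Kicked Rotor.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Guarneri's theorem that the Quantum Kicked Rotor has
no flat bands, and has purely absolutely continuous spectrum, at all primitive
resonances. As the Bloch index goes to infinity along a line in the complex
plane, the rescaled characteristic polynomial of the Bloch matrix tends to a
nonzero multiple of a Vandermonde determinant with distinct nodes.
\end{abstract}

\maketitle

\subsection{Introduction.}

\subsubsection{Background.}

\noindent One period of the motion of the Quantum Kicked Rotor \cite{CCIF79} is
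described by the unitary operator
\begin{equation}
\label{kr}
{\hat U}\;=\;e^{-i\frac{\tau}2(-i\frac d{d\theta}+\beta)^2}\;e^{-i\mu\cos(\theta)}
\end{equation}
on $2\pi$-periodic square-integrable functions, with $\tau,\beta,\mu$ real. At
the resonant values of $\tau$ and $\beta$ this operator is periodic in momentum,
and its spectrum consists of bands \cite{IS80,DD06}. A band may collapse to a
point, as happens at the anti-resonance $\tau=2\pi$, $\beta=0$. Excluding such
flat bands is what is needed for absolute continuity at resonance, which in turn
yields continuous spectrum for generic $\tau$ \cite{CG84,DBF98}. Casati and
Guarneri \cite{CG84} excluded them for generic kicking potentials. For the
cosine potential, Guarneri \cite{G09} excluded them at all primitive resonances.

The proof in \cite{G09}, which is the only one known to me, has two steps. In
the first, the Bloch index is made complex, in the spirit of Thomas \cite{Th73}.
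Norm estimates on eigenvectors and a compactness argument then show that a flat
band would make a corner block of the free propagator singular. In the second, a
null vector of that block is converted into a pair of polynomials, a functional
equation is derived for the pair, and this equation is shown to have only the
trivial solution.

In this note each step is replaced by a formula. The determinant of the block is
a limit of the rescaled characteristic polynomial, and it is a Vandermonde
determinant up to a nonzero factor. No eigenvectors, norm estimates or auxiliary
polynomials are needed. The line in the complex plane and the block are taken
from \cite{G09}, where the inverse of $p$ modulo $q$ is also used, but no result
of that paper is assumed. The two facts behind the second formula are classical.
One is that the phases of Gauss sums are found by completing a square, as in the
theory of the Talbot effect \cite{HB80,BK96,FP16}. The other is that consecutive
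rows of a Fourier matrix have Vandermonde minors, as in the discrete uncertainty
principle \cite{DS89}. The perturbative estimates of bandwidths, which are a
separate result of \cite{G09}, are not discussed here.

\subsubsection{Statement of Results.}

\noindent The first factor in (\ref{kr}) multiplies $e^{in\theta}$ by
$e^{-i\tau\beta^2/2}a_n$, where $a_n:=e^{-i\tau(n^2+2\beta n)/2}$. The constant
phase $e^{-i\tau\beta^2/2}$ only rotates the spectrum and is dropped from now on.
Resonance means that $\hat U$ commutes with multiplication by $e^{iQ\theta}$ for
some integer $Q\geq1$, that is, that the sequence $a_n$ has period $Q$. Then
$\tau=2\pi p/q$ with $p,q$ coprime and $q\geq1$ a divisor of $Q$. The resonance
has {\it order} $q$, and it is {\it primitive} if $Q=q$ is a period. With
$\xi:=e^{-2\pi i/q}$, a primitive resonance therefore has
\begin{equation}
\label{quad}
a_{n+q}\;=\;a_n\;,\qquad a_{n+m}\;=\;a_n\,a_m\,\xi^{pnm}\;,\qquad (n,m\in\ZM)\;,
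\end{equation}
where the second identity comes from expanding $(n+m)^2$. By finite Fourier
inversion,
\begin{equation}
\label{gauss}
a_n\;=\;\sum_{k=0}^{q-1}g_k\,e^{2\pi ink/q}\;,\qquad
g_k\;:=\;\frac1q\sum_{n=0}^{q-1}a_n\,\xi^{nk}\;,\qquad (k\in\ZM)\;,
\end{equation}
so the free propagator sends $\psi(\theta)$ to
$\sum_{k=0}^{q-1}g_k\psi(\theta+2\pi k/q)$. Identify $\psi$ with the vector
function $\{\psi(\vartheta+2\pi k/q)\}_{0\leq k<q}$ of the Bloch index
$\vartheta\in[0,2\pi/q]$. Then $\hat U$ becomes multiplication by the unitary
matrix ${\bf S}(\vartheta)$ with elements\footnote{In \cite{G09} the kick stands
to the left of the free propagator. The two matrices are similar.}
\begin{equation}
\label{bloch}
S_{jk}(\vartheta)\;=\;g_{k-j}\,D_k(\vartheta)\;,\qquad
D_k(\vartheta)\;:=\;e^{-i\mu\cos(\vartheta+2\pi k/q)}\;,\qquad (0\leq j,k<q)\;.
\end{equation}
The bands are the ranges of the eigenvalues of ${\bf S}(\vartheta)$, and a band
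is {\it flat} if its eigenvalue does not depend on $\vartheta$.

\begin{theo}
\label{main}
{{\rm (Guarneri \cite{G09})} Let $\mu\neq0$, and let $\tau,\beta$ give a
primitive resonance, of arbitrary order $q$. Then any given number $w$ is an
eigenvalue of ${\bf S}(\vartheta)$ for at most finitely many
$\vartheta\in[0,2\pi/q]$. In particular there are no flat bands, and $\hat U$ has
purely absolutely continuous spectrum.}
\end{theo}

\subsection{Proof of Thm. \ref{main}}

\noindent The matrix ${\bf S}(\vartheta)$ is an entire function of $\vartheta$.
Let $d:=\lceil q/2\rceil$ and ${\bf G}^{(d)}:=\{g_{k-j}\}_{0\leq j,k<d}$.
Lemma \ref{limit} recovers $\det{\bf G}^{(d)}$ from the characteristic polynomial
of ${\bf S}(\vartheta)$, and Lemma \ref{vander} shows that it is not zero.

\begin{lemma}
\label{limit}
{Let $\vartheta_t:=\frac{\pi}{2q}-it$, with $t$ real. For every $w\in\CM$,
\begin{equation}
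\label{lim}
\lim_{\mu t\to+\infty}\;
\frac{\det({\bf S}(\vartheta_t)-w)}{D_0(\vartheta_t)\cdots D_{d-1}(\vartheta_t)}
\;=\;(-w)^{q-d}\,\det{\bf G}^{(d)}\;.
\end{equation}}
\end{lemma}
{\it Proof:} we have
$|D_k(\vartheta_t)|=\exp\bigl(\mu\sinh(t)\sin\frac{(4k+1)\pi}{2q}\bigr)$. The sine
is positive for $0\leq k<d$ and negative for $d\leq k<q$, so $|D_k|\to\infty$ in
the first case and $D_k\to0$ in the second. For each $k<d$, divide column $k$ of
${\bf S}(\vartheta_t)-w$ by $D_k$. The resulting matrix tends to
$\bigl(\begin{smallmatrix}{\bf G}^{(d)}&0\\ \ast&-w{\bf I}\end{smallmatrix}\bigr)$.
$\Box$

\begin{lemma}
\label{vander}
{Choose an integer $s$ with $ps\equiv1$ {\rm mod} $q$. Then $g_0\neq0$, and
\begin{equation}
\label{chirp}
g_{k-j}\;=\;\frac{g_0}{a_{-sj}\,a_{sk}}\;\xi^{sjk}\;,\qquad (j,k\in\ZM)\;.
\end{equation}
Consequently $\det{\bf G}^{(d)}\neq0$.}
\end{lemma}
{\it Proof:} by (\ref{quad}), $a_{n+sk}=a_{sk}\,a_n\xi^{nk}$. Averaging over a
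period in $n$ gives $g_0=a_{sk}\,g_k$. Thus $g_0\neq0$, or else every $g_k$ would
vanish, contrary to (\ref{gauss}). Moreover $g_{k-j}=g_0/a_{sk-sj}$, which is
(\ref{chirp}) by (\ref{quad}) again. So, up to nonzero factors in its rows and
columns, ${\bf G}^{(d)}$ is the Vandermonde matrix with nodes $\xi^{sk}$,
$0\leq k<d$. These are distinct, because $s$ is prime to $q$ and $d\leq q$. $\Box$

\medskip
\noindent{\it Proof of the Theorem:} for real $\vartheta$ the eigenvalues are
unimodular, so let $|w|=1$. By the two Lemmas, the entire function
$\det({\bf S}(\vartheta)-w)$ is not identically zero. Hence it has finitely many
zeros in $[0,2\pi/q]$, and no band is flat.

Absolute continuity now follows in the standard way (cf.\ \cite{RS}, Sect.\
XIII.16). Outside a discrete set of points, the eigenvalues of an entire matrix
function are locally given by holomorphic functions (\cite{Kato}, Ch.\ II,
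Sect.\ 1.1). Here none of these is constant, so their derivatives have isolated
zeros. Up to a countable set, $[0,2\pi/q]$ is therefore covered by countably many
intervals on which every eigenangle is a diffeomorphism onto its image. If $N$ is
a Borel subset of the unit circle with zero Lebesgue measure, it follows that for
almost every $\vartheta$ no eigenvalue of ${\bf S}(\vartheta)$ lies in $N$. The
spectral projection $\chi_N({\hat U})$ is multiplication by
$\chi_N({\bf S}(\vartheta))$, and so it vanishes. $\Box$

\end{document}
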